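\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,indentfirst}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stochastic flows in $L^2$ for reaction-diffusion equations with superlinear drifts driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
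\maketitle

\begin{abstract}
\noindent
We study the stochastic reaction-diffusion equation
\[
\partial_tu=\tfrac12\partial_{xx}u+b(u)+\sigma(u)\dot W,\qquad x\in[0,1],
\]
where $\dot W$ is space-time white noise, $b$ is a locally log-Lipschitz drift such as $z\log|z|$, and $\sigma$ is Lipschitz. For sublinear $\sigma$, Shang, Wang and Zhang proved that each initial value in $L^2([0,1])$ gives a unique global solution, outside a null set that depends on the initial value. We prove that a single null set serves for all initial values and initial times, with bounds that are uniform on balls of $L^2([0,1])$, and without sublinearity. If $\sigma'$ is H\"older continuous of any positive order, the solutions form a global, jointly continuous stochastic flow on $L^2([0,1])$. This threshold is sharp on the H\"older scale: in contrast to finite dimensions, there is a bounded Lipschitz $\sigma$ for which, with $b\equiv1$, no version of the solution is continuous in the initial value.
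\end{abstract}

\section{Introduction}

Our subject is the stochastic partial differential equation
\begin{equation}\label{spde}
\begin{cases}
\partial_tu(t,x)=\frac12\partial_{xx}u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\quad t>s,\ x\in[0,1],\\
u(t,0)=u(t,1)=0,\\
u(s,x)=f(x).
\end{cases}
\end{equation}
Here $\dot W$ is a space-time white noise on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\P)$ with the usual conditions, $f$ belongs to $L^2:=L^2([0,1])$, and $b$ may grow like $|z|\log|z|$ with either sign. We ask whether \eqref{spde} is globally well posed for all $f$ at once, and whether the solution is then a continuous function of $f$.

The growth $|z|\log|z|$ is close to the limit for global existence. Fern\'andez Bonder and Groisman \cite{BG} showed that, with additive noise, a nonnegative convex drift with $\int^\infty dz/b(z)<\infty$ causes blow-up. Dalang, Khoshnevisan and Zhang \cite{DKZ} proved global well-posedness for locally Lipschitz drifts of order $|z|\log|z|$ and H\"older initial values, and left existence for $f\in L^2$ open. Shang, Wang and Zhang \cite{SWZ} solved this problem for locally log-Lipschitz $b$ and Lipschitz $\sigma$ with $|\sigma(z)|\le C(1+|z|^\theta)$, $\theta<1$. Foondun, Khoshnevisan and Nualart \cite{FKN} treated $L^2$ data for locally Lipschitz $b$ and bounded Lipschitz $\sigma$. Agresti, Germ and Veraar \cite{AGV} allowed rougher data and unbounded $\sigma$, for coefficients whose local Lipschitz constants grow polynomially. On the real line, Li, Xiong and Yang \cite{LXY} obtained pathwise uniqueness for $3/4$-H\"older $\sigma$. In these theorems the initial value is fixed first, and the exceptional null set depends on it.

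Exchanging the two quantifiers is the problem of strong completeness, or of the existence of a stochastic flow. For stochastic differential equations with Lipschitz coefficients it is solved by Kolmogorov's continuity criterion \cite{Ku}, and logarithmically growing Lipschitz constants are treated in \cite{FIZ}. The exchange can fail even for smooth bounded coefficients in the plane \cite{LS}. Kolmogorov's criterion does not apply when the initial value ranges over an infinite-dimensional space, and Skorokhod's example shows that abstract linear equations need not have a flow \cite[Section 9.1]{DZ}. The classical positive results mainly concern additive, linear or otherwise structured noise \cite{Fl,MZZ}. For nonlinear $\sigma$ and space-time white noise, the closest work known to us is that of Hairer and Pardoux \cite{HP}. On the circle, for $b\in C^2$ and $\sigma\in C^5$ with bounded first derivatives, they use regularity structures to construct solutions pathwise, and this gives local continuity in the initial value. See \cite{SLO} for a rough path approach to the stochastic heat equation on the circle.

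We strengthen the well-posedness theorem of \cite{SWZ} in this direction. Under its hypotheses, less the sublinearity of $\sigma$, almost surely no solution blows up, and the solutions are bounded uniformly over balls of $L^2$ (Theorem \ref{T1}). If $\sigma$ has $1+\alpha$ derivatives for some $\alpha>0$, they form a continuous flow (Theorem \ref{T2}). One would like to have the continuous flow under the hypotheses of \cite{SWZ} alone. We show that this is false (Theorem \ref{T3}).

The positive results use only It\^o integration. On a small parabolic cell, every solution is close, to an arbitrarily high order, to one member of a short list of adapted fields. We prove this by induction from small cells to large ones, and Dudley's chaining method then controls the stochastic convolutions of all solutions together. Describing solutions by local approximations is in the spirit of \cite{Da,HP}. Our approximations are Picard iterates instead of Taylor expansions, so they need no derivatives of $\sigma$. For the negative result we show that, among very many initial values, some are in resonance with the noise. This step uses the second moment method for mixtures, familiar from Gaussian hypothesis testing \cite{IS}.

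Section 2 contains the hypotheses and the results, and Section 3 collects standard tools. The uniform estimates are proved in Section 4. Sections 5, 6 and 7 contain the proofs of the three theorems. A small ball estimate is proved in the Appendix.

Convention on constants. The letters $C,c$ stand for positive nonrandom constants and $\Xi$ for an almost surely finite random constant. Their values may differ between occurrences. They never depend on the particular solution, or on the particular cell, under consideration.

\section{Statement of main results}

Let $p_t(x,y)$ be the Dirichlet heat kernel of $\frac12\partial_{xx}$ on $[0,1]$ and $P_t$ its semigroup. We write $\|\cdot\|_2$ for the norm of $L^2$, $\|\cdot\|_\infty$ for the supremum over all free variables, and $\log_+z=\log(1\vee z)$.

\begin{Definition}
Let $s\ge0$ and $f\in L^2$. A solution with data $(s,f)$ is an adapted process $u$ with paths in $C([s,\infty),L^2)$ such that for each $t\ge s$, almost surely,
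\begin{align*}
u(t)=P_{t-s}f&+\int_s^t\!\int_0^1p_{t-r}(\cdot,y)b(u(r,y))\,dy\,dr\\
&+\int_s^t\!\int_0^1p_{t-r}(\cdot,y)\sigma(u(r,y))\,W(dr,dy).
\end{align*}
We put $u(t)=f$ for $0\le t<s$.
\end{Definition}

We use the following conditions.

\noindent(A1). There are $c_1,c_2,c_3\ge0$ such that for all $z\ne z'$,
\[
|b(z)-b(z')|\le|z-z'|\Big(c_1\log_+\frac1{|z-z'|}+c_2\log_+(|z|\vee|z'|)+c_3\Big).
\]
(A2). $\sigma$ is globally Lipschitz.

\noindent(A3). $\sigma$ is differentiable, and for some $\alpha\in(0,1]$ and $q\ge0$,
\[
|\sigma'(z)-\sigma'(z')|\le C(1+|z|+|z'|)^q|z-z'|^\alpha .
\]

Conditions (A1) and (A2) are (H2) and (H4) of \cite{SWZ}. Note that (A1) implies $|b(z)|\le C(1+|z|\log_+|z|)$.

\begin{Theorem}\label{T1}
Assume (A1) and (A2). For all $s\ge0$ and $f\in L^2$ there is a unique solution $u^{s,f}$. Versions of these solutions can be chosen so that, on one event of probability one, for all $T,R<\infty$,
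\[
\sup_{0\le s<t\le T}\ \sup_{\|f\|_2\le R}\Big\{\frac{\|u^{s,f}(t)-P_{t-s}f\|_2}{(t-s)^{1/8}}+(t-s)^{1/4}\|u^{s,f}(t)\|_\infty\Big\}<\infty,
\]
and for every $\delta>0$ the set $\{u^{s,f}(t):s+\delta\le t\le T,\ \|f\|_2\le R\}$ is relatively compact in $C([0,1])$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume (A1)--(A3). The versions $\varphi_{s,t}(f)=u^{s,f}(t)$ in Theorem \ref{T1} can be chosen so that the following also hold on one event of probability one.
\begin{enumerate}
\item[(i)] The map $(s,t,f)\mapsto\varphi_{s,t}(f)$ is continuous from $\{0\le s\le t\}\times L^2$ to $L^2$.
\item[(ii)] Each $\varphi_{s,t}$ preserves order, and $\varphi_{r,t}\circ\varphi_{s,r}=\varphi_{s,t}$ for all $s\le r\le t$.
\item[(iii)] For all $T,R<\infty$ and $0<\gamma<e^{-c_1T}$ there is $\Xi<\infty$ such that
\[
\|\varphi_{s,t}(f)-\varphi_{s,t}(\tilde f)\|_2\le\Xi\|f-\tilde f\|_2^\gamma,\qquad s\le t\le T,\quad\|f\|_2,\|\tilde f\|_2\le R .
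\]
If $c_1=0$, one may take $\gamma=1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T3}
Let $b\equiv1$. There are a bounded Lipschitz function $\sigma$, a time $T>0$ and a compact set $\mathcal K\subset L^2$ of smooth functions such that no version of $f\mapsto u^{0,f}(T)\in L^2$ is almost surely continuous on $\mathcal K$.
\end{Theorem}

\begin{Remark}
(a) The uniqueness in Theorem \ref{T1} is \cite[Theorem 2.5]{SWZ}, which states that under (A1) and (A2) pathwise uniqueness holds in $C([0,T],L^2)$ for every $f\in L^2$. The essential new assertion is the uniformity in $(s,f)$. For countable sets of data this assertion does not depend on the choice of versions.

(b) The bound $e^{-c_1T}$ in (iii) cannot be raised. Take $\sigma=0$ and $b(z)=-z\log|z|$, for which one can take $c_1=1$. If $y'=y\log(1/y)-\pi^2y/2$ and $y(0)=\eps$ is small, then $y(t)\sin\pi x$ is a subsolution and $y(t)\ge c\,\eps^{\exp(-t)}$, whereas $\varphi_{0,t}(0)=0$.

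(c) We do not decide whether Theorem \ref{T2} holds when $\sigma'$ is only uniformly continuous.
\end{Remark}

\section{Preliminaries}

\subsection{Stochastic convolutions}

Let $g$ be a predictable field that is almost surely bounded on bounded time intervals. Fields defined on a subset of $\R_+\times[0,1]$ are extended by zero. Set
\begin{align*}
\cD g(t,x)&=\int_0^t\!\int_0^1p_{t-r}(x,y)g(r,y)\,dy\,dr,\\
\cS g(t,x)&=\int_0^t\!\int_0^1p_{t-r}(x,y)g(r,y)\,W(dr,dy).
\end{align*}
We take continuous versions; they vanish at $x=0,1$. For a field $y$ let
\[
[y]_t=\sup_{0\le t'<t''\le t}\frac{\|y(t'')-y(t')\|_\infty}{(t''-t')^{1/5}} .
\]

\begin{Lemma}\label{tail}
(i) Let $0<\ell\le1$, let $s$ be a finite stopping time, and let $g$ vanish outside the time interval $(s,s+\ell^2]$. Then for $a,\lambda>0$,
\[
\P\big(\|g\|_\infty\le a,\ \|\cS g\|_\infty>\lambda a\ell^{1/2}\big)\le C\ell^{-1}e^{-c\lambda^2}.
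\]
(ii) If $|g|\le a$, then $[\cD g]_1\le Ca$, $\E[\cS g]_1\le Ca$, and $t\mapsto[\cS g]_t$ is continuous.
\end{Lemma}

\begin{proof}
By truncation and the local property of the stochastic integral we may assume $|g|\le a=1$. With $p_t=0$ for $t\le0$, we have by \cite[Lemma B.2.1]{DS}
\[
\int_0^\infty\!\int_0^1\big(p_{t-r}(x,y)-p_{t'-r}(x',y)\big)^2dy\,dr\le C\big(|t-t'|^{1/2}+|x-x'|\big).
\]
The Cauchy--Schwarz inequality gives the bound for $\cD g$. By the exponential martingale inequality, $\cS g$ has sub-Gaussian increments for the metric $C(|t-t'|^{1/4}+|x-x'|^{1/2})$. Hence its H\"older seminorms in time of all orders below $1/4$ have bounded expectations, which gives (ii).

For (i), shift the noise so that $s=0$. Cover $[0,\ell^2]\times[0,1]$ by at most $2/\ell$ rectangles of width $\ell$. On each of them, chaining bounds the probability by $Ce^{-c\lambda^2}$. After time $\ell^2$ the supremum norm does not increase.
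\end{proof}

\subsection{Comparison and bounded initial values}

The next lemma is a form of the comparison theorem of \cite{DP}.

\begin{Lemma}\label{pos}
Let $a,g,F$ be predictable fields and let $m$ be an adapted absolutely continuous process, with $F\ge0$ and $m\ge0$. Suppose that, between a time $s$ and a stopping time $\zeta$,
\[
\partial_tz=\tfrac12\partial_{xx}z+az+F+gz\dot W,\qquad z(t,0)=z(t,1)=m(t),
\]
in the sense that $z-m$ is a mild solution of the corresponding Dirichlet problem. Suppose that $a,g,F,m',z$ are almost surely bounded on bounded time intervals. Then $z\ge0$ on $[s,\zeta]$, almost surely on $\{z(s)\ge0\}$.
\end{Lemma}

\begin{proof}
By localization and uniqueness for linear equations, we may assume that $\zeta=\infty$, that $z(s)\ge0$, and that the coefficients and data are bounded by a constant. Replace $W$ by its projection on the first $n$ Fourier modes and call the solution $z_n$. Since $m\ge0$, the negative part $z_n^-$ vanishes at the boundary. It\^o's formula gives $\E\|z_n^-(t)\|_2^2\le C_n\int_s^t\E\|z_n^-(r)\|_2^2\,dr$, so $z_n\ge0$. Finally $z_n(t,x)\to z(t,x)$ in $L^2(\Omega)$, by the mild formulation and Gronwall's lemma.
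\end{proof}

Applied to a difference of solutions, Lemma \ref{pos} gives the comparison principle for equations with predictable, uniformly Lipschitz coefficients.

\begin{Lemma}\label{basic}
Assume (A1) and (A2).

(i) Let $b_n$ be continuous, $b_n\to b$ locally uniformly, and $|b_n(z)|\le C(1+|z|\log_+|z|)$. Let $u_n$ be solutions with drift $b_n$ and data $(s_n,f_n)\to(s,f)$ in $\R_+\times L^2$. If $(u_n)$ is tight in $C(\R_+,L^2)$, then $u^{s,f}$ exists and $u_n\to u^{s,f}$ in probability.

(ii) If $f$ is bounded, then $u^{s,f}$ exists and is almost surely bounded on bounded time intervals.

(iii) If $f\le\tilde f$ are bounded, then $u^{s,f}\le u^{s,\tilde f}$ almost surely. If $r>s$ and $K>0$, then $u^{r,-K}\le u^{s,f}\le u^{r,K}$ after time $r$, almost surely on $\{\|u^{s,f}(r)\|_\infty<K\}$.
\end{Lemma}

\begin{proof}
(i) If $v_n\to v$ in $L^2$, then $b_n(v_n)\to b(v)$ in $L^1$ and $\sigma(v_n)\to\sigma(v)$ in $L^2$. Hence every limit in law of $(u_{n_k},u_{m_k},W)$ along two subsequences consists of two solutions with data $(s,f)$ and their common noise; see \cite[Section 5]{SWZ} for this standard passage to the limit. The two solutions coincide by \cite[Theorem 2.5]{SWZ}. The Gy\"ongy--Krylov lemma \cite[Lemma 1.1]{GK} gives convergence in probability, and the limit is a solution.

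(ii) Take globally Lipschitz $b_n$ as in (i), and let $u_n$ have data $(s,f)$. We use doubling times, as in \cite{M1}. For large $k$, let $\tau_k$ be the first time that $\|u_n(t)\|_\infty=2^k$. If $c$ is small, the drift contributes at most $2^{k-1}$ between $\tau_k$ and $\tau_{k+1}\wedge(\tau_k+c/k)$. So Lemma \ref{tail} gives
\[
\P(\tau_k\le T,\ \tau_{k+1}\le\tau_k+c/k)\le C\sqrt k\,e^{-c\sqrt k},
\]
uniformly in $n$. These bounds are summable, while $\sum1/k=\infty$. Therefore $\sup_{t\le T}\|u_n(t)\|_\infty$ is bounded in probability. By Kolmogorov's criterion, $u_n-P_{\cdot-s}f$ is tight in $C([s,T]\times[0,1])$. Now (i) applies, and the convergence holds in the supremum norm.

(iii) Both statements hold for the drifts $b_n$ by Lemma \ref{pos}, and they pass to the limit.
\end{proof}

\section{Uniform estimates}

Fix an integer $T\ge1$. A \emph{cell} of size $\ell=\ell_Q\in\{2^{-1},2^{-2},\dots\}$ is a set
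\[
Q=(t_Q,t_Q+\ell^2]\times(x_Q,x_Q+\ell]\subset(0,T]\times(0,1],\qquad t_Q\in\ell^2\mathbb Z,\quad x_Q\in\ell\mathbb Z .
\]
For an integer $k\ge0$ with $k\ell^2\le t_Q$, its enlargement is
\[
Q^k=(t_Q-k\ell^2,t_Q+\ell^2]\times\big((x_Q-k\ell,x_Q+(k+1)\ell]\cap(0,1]\big).
\]
We write $\|g\|_E=\sup_E|g|$.

\begin{Definition}
A \emph{dictionary} $\cV$ assigns to each cell $Q$ a finite list $\cV(Q)$ of predictable fields on $Q$. The list has nonrandom length, contains $0$, and satisfies
\[
\log\#\cV(Q)\le C\ell_Q^{-1/8},\qquad\|V\|_Q\le C\ell_Q^{-1}\quad\text{for }V\in\cV(Q).
\]
We put $d_Q(g,\cV)=\min_{V\in\cV(Q)}\|g-V\|_Q$.
\end{Definition}

The entry attaining this minimum may depend on the future of the noise. Whenever a randomly chosen entry appears inside $\cS$, the finitely many It\^o integrals are formed first, and the random index is substituted afterwards. Linearity of $\cS$ is preserved by this convention.

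The point of the next lemma is that $\ell_0$ does not depend on $g$.

\begin{Lemma}\label{chain}
Let $\cV$ be a dictionary, $M\ge4$ and $K\ge1$. There is a random $\ell_0>0$ such that, for every predictable, almost surely bounded $g$, the following holds almost surely. If $Q$ has size $\ell\le\ell_0$ and $d_{Q'}(g,\cV)\le K\ell_{Q'}^M$ for all cells $Q'\subsetneq Q$, then
\[
\|\cS[\one_Q(g-V)]\|_\infty\le\ell^{1/4}\big(\|g-V\|_Q+\ell^M\big)\qquad\text{for all }V\in\cV(Q).
\]
\end{Lemma}

\begin{proof}
For $k\ge0$, let $\cV_k(Q)$ consist of the fields obtained by choosing one entry on each of the $8^k$ subcells of size $2^{-k}\ell$. Then $\log\#\cV_k(Q)\le C16^k\ell^{-1/8}$. Let $F=V'-V$ with $V\in\cV_k(Q)$ and $V'\in\cV_{k+1}(Q)$. Apply Lemma \ref{tail} with $\lambda=8^k\ell^{-1/6}/2$ and $a=2^i(2^{-k}\ell)^M$, where $0\le i\le C\log(2^k/\ell)$. It shows that
\begin{equation}\label{link}
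\|\cS[\one_QF]\|_\infty\le8^k\ell^{1/3}\max\{\|F\|_Q,(2^{-k}\ell)^M\}
\end{equation}
fails with probability at most $C\ell^{-1}\log(2^k/\ell)\exp(-c\,64^k\ell^{-1/3})$. The sum of these bounds over all pairs $V,V'$, all $k$ and all cells is finite. By the Borel--Cantelli lemma there is a random $\ell_0>0$ such that all the inequalities \eqref{link} with $\ell\le\ell_0$ hold.

Now fix $g$ and $Q$, and put $a_k=K(2^{-k}\ell)^M$. The probability that some $V\in\cV_k(Q)$ satisfies both $\|g-V\|_Q\le a_k$ and $\|\cS[\one_Q(g-V)]\|_\infty>8^ka_k$ is at most $C\ell^{-1}\exp(C16^k\ell^{-1/8}-c\,64^k)$. Almost surely this happens for only finitely many $k$.

Under the hypothesis, choose $V_k\in\cV_k(Q)$ with $\|g-V_k\|_Q\le a_k$ for $k\ge1$, and let $V_0=V$. Since $8^ka_k\to0$, we have $\cS[\one_Q(g-V_k)]\to0$ uniformly. Summing \eqref{link} for $F=V_{k+1}-V_k$ gives
\[
\|\cS[\one_Q(g-V)]\|_\infty\le\ell^{1/3}\Big(\|g-V\|_Q+C\ell^M\sum_{k\ge0}2^{(3-M)k}\Big).
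\]
It remains to decrease $\ell_0$ so as to absorb the constant.
\end{proof}

We shall need our estimates both for \eqref{spde} and for its linearization. To cover both, we insert a multiplier in front of the noise.

\begin{Definition}
A countable family of predictable fields $g_i$ on $(s_i,T]\times[0,1]$, with nonrandom $s_i$, is \emph{tame} if $|g_i|\le C$ and the following holds for every $M$. There are a dictionary $\cG$, an integer $N$ and a random $\ell_0>0$ such that, almost surely, $d_Q(g_i,\cG)\le\ell_Q^M$ for all $i$ and all cells with $\ell_Q\le\ell_0$ and $t_Q\ge s_i+N\ell_Q^2$.
\end{Definition}

By truncation, the entries of $\cG$ may be assumed bounded by $C$. The family $g_i\equiv1$ is tame. For the rest of this section, assume (A1) and (A2), let $(g_i)$ be tame, and let $u_i$ be an adapted, almost surely bounded mild solution on $[s_i,T]$ of the Dirichlet problem
\begin{equation}\label{gen}
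\partial_tu_i=\tfrac12\partial_{xx}u_i+b(u_i)+g_i\,\sigma(u_i)\dot W .
\end{equation}
The initial values may be random. No bound uniform in $i$ is assumed.

\begin{Proposition}\label{dict}
For every integer $M\ge4$ there are a dictionary $\cV$, an integer $N$ and a random $\ell_1>0$ such that the following holds almost surely. For every $i$ and every cell $Q$ of size $\ell$ with
\begin{equation}\label{adm}
\ell\le\ell_1,\qquad t_Q\ge s_i+2N\ell^2,\qquad\|u_i\|_{Q^{2N}}\le\ell^{-1},
\end{equation}
we have
\begin{equation}\label{concl}
d_Q(u_i,\cV)\le\ell^M,\qquad\|\cS[\one_Qg_i\sigma(u_i)]\|_\infty\le C\ell^{1/4}(1+\|u_i\|_Q).
\end{equation}
\end{Proposition}

\begin{proof}
Take $\cG$ and $N$ from the definition of tameness with exponent $M+1$, and increase $N$ so that $N\ge4M+8$. We take $\ell_1$ below the threshold in that definition and below a small nonrandom constant. One more restriction on $\ell_1$ is made in Step 3.

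\textbf{Step 1: the dictionaries.} Let $Q$ have size $\ell$, with $t_Q\ge N\ell^2$, and let $1\le k\le N$. Consider the functions that are continuous on the closure of $Q^k$, solve the heat equation in its interior, vanish where $x\in\{0,1\}$, and are bounded by $2/\ell$. Reflect them oddly across $x=0$ or $x=1$ if necessary, and rescale parabolically to unit size. By interior estimates, their restrictions to the rescaled $Q^{k-1}$ have $C^p$ norm at most $C_p/\ell$, for every $p$. The unit ball of $C^p$ on a rectangle has an $\eta$-net in the supremum norm with at most $\exp(C\eta^{-2/p})$ elements \cite{KT}. Taking $p=16(M+2)$, we get a nonrandom $\ell^{M+1}$-net $\mathcal H_k$ for these restrictions, with $\log\#\mathcal H_k\le C\ell^{-1/8}$.

Choose $h_k\in\mathcal H_k$ for each $k$. Form a field $G$ on $Q^N$ by choosing one entry of $\cG$ on each cell of size $\ell$ in $Q^N$. Let $\Pi_\ell$ be truncation to $[-1/\ell,1/\ell]$. Define $U_N=0$ and
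\[
U_{k-1}=\Pi_\ell\big(h_k+\cD[\one_{Q^k}b(U_k)]+\cS[\one_{Q^k}G\sigma(U_k)]\big)\quad\text{on }Q^{k-1}.
\]
For each nonrandom choice of indices these fields are predictable. There are at most $\exp(C\ell^{-1/8})$ choices. Let $\cV(Q)$ consist of $0$ and all the fields $U_0$. If $t_Q<N\ell^2$, let $\cV(Q)=\{0\}$.

We also need a dictionary $\cW$ for the integrands. Let $\cW(Q')$ consist of $0$, the products $G\sigma(V)$ with $G\in\cG(Q')$ and $V\in\cV(Q')$, and the restrictions to $Q'$ of all fields $G\sigma(U_k)$ built above from cells $Q$ of the same size with $Q'\subset Q^k$. There are boundedly many such $Q$, so $\cW$ is a dictionary. Neither $\cV$ nor $\cW$ depends on $i$.

\textbf{Step 2: one scale.} Fix $i$ and write $u=u_i$, $g=g_i$. Let $Q$ satisfy \eqref{adm}. Suppose that for all cells $Q'\subset Q^N$ of size $\ell$ and all $F\in\cW(Q')$,
\begin{equation}\label{hyp}
\|\cS[\one_{Q'}(g\sigma(u)-F)]\|_\infty\le\ell^{1/4}\big(\|g\sigma(u)-F\|_{Q'}+\ell^M\big).
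\end{equation}
We claim that \eqref{concl} follows. The second inequality is the case $F=0$.

For the first, choose $G$ with $\|g-G\|_{Q^N}\le\ell^{M+1}$. By the weak form of \eqref{gen}, the function
\[
u-\cD[\one_{Q^k}b(u)]-\cS[\one_{Q^k}g\sigma(u)]
\]
solves the heat equation inside $Q^k$. By \eqref{hyp} with $F=0$, it is bounded there by $\ell^{-1}+C\ell^{-3/4}\le2/\ell$. Choose $h_k\in\mathcal H_k$ within $\ell^{M+1}$ of it on $Q^{k-1}$, and put $e_k=\|u-U_k\|_{Q^k}$. By (A1) and (A2), on $Q^k$,
\[
|b(u)-b(U_k)|\le C\log(1/\ell)(e_k+\ell^M),\qquad|g\sigma(u)-G\sigma(U_k)|\le C(e_k+\ell^M).
\]
The map $\Pi_\ell$ is $1$-Lipschitz and fixes $u$. Summing \eqref{hyp} over the cells of $Q^k$ therefore gives
\[
e_{k-1}\le\ell^{M+1}+C\ell^{1/4}(e_k+\ell^M).
\]
Since $e_N\le1/\ell$, we get $e_0\le C\ell^{N/4-1}+C\ell^{M+1/4}\le\ell^M$. This proves the claim.

\textbf{Step 3: induction on the scale.} First add the field $g\sigma(\Pi_{\ell_{Q'}}u)$ to every list $\cW(Q')$. Apply Lemma \ref{chain} to $g\sigma(u)$ and this larger dictionary. If $Q$ satisfies \eqref{adm}, the distances in that lemma vanish on all smaller cells in $Q^N$. So \eqref{hyp}, and hence \eqref{concl}, holds for all cells satisfying \eqref{adm} whose size is below some positive threshold depending on $i$. This starts the induction.

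Now let $Q$ satisfy \eqref{adm}, and suppose \eqref{concl} is known for all smaller cells satisfying \eqref{adm}. Every cell $Q''\subset Q^N$ of size at most $\ell/2$ has $(Q'')^{2N}\subset Q^{2N}$, so it satisfies \eqref{adm}. By the induction hypothesis and tameness,
\[
d_{Q''}(g\sigma(u),\cW)\le K\ell_{Q''}^M ,
\]
with a constant $K$ independent of $i$. Take $\ell_1$ below the threshold of Lemma \ref{chain} for $(\cW,M,K)$, which is independent of $i$. That lemma gives \eqref{hyp}, and Step 2 gives \eqref{concl} for $Q$.
\end{proof}

Let $K_\rho(x)=\rho/(\pi(\rho^2+x^2))$ be the Poisson kernel on $\R$. We have $K_\rho*K_{\rho'}=K_{\rho+\rho'}$, and
\begin{equation}\label{harn}
K_\rho(x)\le CK_{\rho'}(x')\qquad\text{if }\tfrac14\le\rho/\rho'\le4\text{ and }|x-x'|\le\rho .
\end{equation}
The heat kernel $\Gamma_t$ of the line satisfies $p_t(x,y)\le\Gamma_t(x-y)\le CK_{\sqrt t}(x-y)$.

\begin{Proposition}\label{short}
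Almost surely, for every $R$ there is $t_*>0$ with the following property. For all $i$ and all $s_i\le r<t\le T$ with $\|u_i(r)\|_2\le R$ and $t-r\le t_*$,
\[
|u_i(t)-P_{t-r}u_i(r)|\le C(t-r)^{1/8}\big(1+K_{\sqrt{t-r}}*|u_i(r)|\big)\quad\text{on }[0,1].
\]
\end{Proposition}

\begin{proof}
We argue pathwise, using Proposition \ref{dict} with $M=4$. Write $u=u_i$ and
\[
Z(t)=u(t)-P_{t-r}u(r),\qquad\Psi(t)=1+K_{\sqrt{t-r}}*|u(r)| .
\]
The field $Z$ is continuous and $Z(r)=0$. Let $\tau\in(r,(r+t_*)\wedge T]$ be the largest time up to which $|Z|\le\Psi$. On $(r,\tau]$ we have $|u|\le C\Psi\le C(1+R)(t-r)^{-1/4}$.

Consider the time intervals $J=(t_J,t_J+\ell^2]$ of cells such that $J\subset(r+(2N+1)\ell^2,\tau]$, and keep the maximal ones. They are disjoint and cover $(r,\tau)$. By maximality, each lies within $C\ell^2$ of $r$ or of $\tau$, so there are at most $C$ of each length. If $t_*$ is small in terms of $R$ and $\ell_1$, every cell $Q$ with such a time interval satisfies \eqref{adm}, because $|u|\le C(1+R)\ell^{-1/2}$ on $Q^{2N}$. By \eqref{concl} and \eqref{harn}, the field
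\[
Z_Q=\cD[\one_Qb(u)]+\cS[\one_Qg_i\sigma(u)]
\]
satisfies $\|Z_Q\|_\infty\le C\ell^{1/4}\Psi(t_J,x_Q)$.

The field $Z_Q$ vanishes for $t\le t_J$ and at $x=0,1$, and it solves the heat equation outside $\overline Q$. The positive solution $\ell\,\Gamma_{t-t_J+\ell^2}(x-x_Q)$ of the heat equation is at least $c$ on $\overline Q$. Put $\rho=(t-t_J+\ell^2)^{1/2}$. For $t>t_J$ the maximum principle gives
\[
|Z_Q(t,x)|\le C\ell^{1/4}\,\Psi(t_J,x_Q)\,\ell K_\rho(x-x_Q).
\]
Sum over the cells with time interval $J$. By \eqref{harn}, the sum is at most
\[
C\ell^{1/4}K_\rho*\Psi(t_J)=C\ell^{1/4}\big(1+K_{\rho+\sqrt{t_J-r}}*|u(r)|\big)\le C\ell^{1/4}\Psi(t),
\]
since $\sqrt{t-r}\le\rho+\sqrt{t_J-r}\le2\sqrt{t-r}$.

For $t<\tau$, the field $Z(t)$ is the sum of all the $Z_Q(t)$ with $t_J<t$, because $Z(t_J)\to0$ uniformly as $t_J\downarrow r$. Only sizes $\ell\le\sqrt{t-r}$ occur. Summing a geometric series gives $|Z(t)|\le C(t-r)^{1/8}\Psi(t)$. If $Ct_*^{1/8}\le1/2$, continuity forces $\tau=(r+t_*)\wedge T$.
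\end{proof}

\section{Simultaneous global existence}

Let $\mathcal I$ be the countable set of pairs $(s,f)$ with $s\ge0$ rational and $f$ a dyadic step function with rational values. Let $\mathcal U_{T,R}$ be the family of solutions with data $(s,f)\in\mathcal I$, $s<T$, $\|f\|_2\le R$. These exist by Lemma \ref{basic}. It suffices to consider integers $T$ and $R$.

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{short} to $\mathcal U_{T,R}$ with $g_i\equiv1$ and $r=s$. For all $u=u^{s,f}\in\mathcal U_{T,R}$,
\[
\|u(t)\|_2+(t-s)^{1/4}\|u(t)\|_\infty\le C(1+R),\qquad s<t\le(s+t_*)\wedge T .
\]
Almost surely, the inequalities of Lemma \ref{basic}(iii) hold for all $u\in\mathcal U_{T,R}$, all rational $r$ and all integers $K$. Choose a finite set of rationals that meets every subinterval of $[0,T]$ of length $t_*/2$. If $s+t_*\le T$, pick a point $r$ of this set in $[s+t_*/2,s+t_*]$. Then $\|u(r)\|_\infty<K$ for an integer $K$ that is independent of $u$, and so $u^{r,-K}\le u\le u^{r,K}$ after time $r$. Only finitely many barriers are used, and each is bounded up to time $T$. Hence
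\begin{equation}\label{b1}
\|u(t)\|_2+(t-s)^{1/4}\|u(t)\|_\infty\le\Xi,\qquad s<t\le T,
\end{equation}
for all $u\in\mathcal U_{T,R}$. A second use of Proposition \ref{short}, with $\Xi$ in place of $R$, gives
\begin{equation}\label{b2}
\|u(t)-P_{t-r}u(r)\|_2+(r-s)^{1/4}\|u(t)-P_{t-r}u(r)\|_\infty\le\Xi(t-r)^{1/8}
\end{equation}
for all $s\le r<t\le T$. (When $t-r$ exceeds the new $t_*$, this follows from \eqref{b1}.)

Let $t\ge s+\delta$ and $h\le\delta/2$. By \eqref{b2}, on $[t,(t+h)\wedge T]$ the solution is within $\Xi\delta^{-1/4}h^{1/8}$ of the heat flow of $u(t-h)$, and $u(t-h)$ is bounded by \eqref{b1}. So $u$ has a modulus of continuity on $[s+\delta,T]\times[0,1]$ that depends only on $\Xi$ and $\delta$. Near time $s$ it is controlled in $L^2$ by \eqref{b2} with $r=s$. Consequently, for a fixed value of $\Xi$ and data in a compact subset of $\R_+\times L^2$, the paths satisfying \eqref{b1} and \eqref{b2} form a relatively compact subset of $C([0,T],L^2)$.

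Now let $(s,f)$ be arbitrary, and take $(s_n,f_n)\in\mathcal I$ converging to it. We have just shown that $(u^{s_n,f_n})$ is tight. By Lemma \ref{basic}(i), $u^{s,f}$ exists and
\begin{equation}\label{prob}
u^{s_n,f_n}\to u^{s,f}\quad\text{in probability in }C(\R_+,L^2).
\end{equation}
Fix a subsequence that converges almost surely. Define $u^{s,f}$ as its limit where the limit exists, and as the heat flow of $f$ elsewhere. These versions all satisfy \eqref{b1} and \eqref{b2}, with a constant determined by the one for $\mathcal U_{T,R+1}$. Both assertions of the theorem follow.
\end{proof}

\section{Continuity of the flow}

\begin{Lemma}\label{stab}
Assume (A1)--(A3), and let $T,R,\gamma$ be as in Theorem \ref{T2}(iii). Almost surely, for all $u,v\in\mathcal U_{T,R}$ and all rational $r$ not smaller than either initial time,
\[
\|u(t)-v(t)\|_2\le\Xi\|u(r)-v(r)\|_2^\gamma,\qquad r\le t\le T .
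\]
\end{Lemma}

\begin{proof}
Increasing $T$ slightly, we may assume that it is rational. We use the results of Sections 4 and 5 with a larger integer time horizon. Put $w=u-v$ and
\[
g=H(u,v),\qquad H(z,z')=\int_0^1\sigma'(z'+\theta(z-z'))\,d\theta,
\]
so that $\sigma(u)-\sigma(v)=gw$.

We first check that the family of these fields, indexed by $(u,v,r)$ and started at $r$, is tame. It is bounded by (A2). Take $\cV,N,\ell_1$ from Proposition \ref{dict} for the family $\mathcal U_{T,R}$ and a large $M$. By \eqref{b1}, condition \eqref{adm} holds for both $u$ and $v$ whenever $t_Q\ge r+(2N+1)\ell^2$ and $\ell\le\ell_1\wedge\Xi^{-2}$. By (A3), on such a cell $g$ is within $C\ell^{\alpha M-q}$ of $H(V,V')$ for some $V,V'\in\cV(Q)$. These fields, together with $0$, form a dictionary. Since $M$ is arbitrary, tameness follows.

For rational $\eps\in(0,1]$, let $y^0$ and $y^\eps$ solve the Dirichlet problem
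\[
\partial_ty=\tfrac12\partial_{xx}y+g(1+y)\dot W,\qquad y^0(r)=0,\quad y^\eps(r)=|w(r)|/\eps .
\]
This is a countable family of equations of the form \eqref{gen}. By Proposition \ref{short} there is a single random $t_*>0$ such that, for $r\le t\le(r+t_*)\wedge T$,
\begin{equation}\label{ybound}
\|y^0(t)\|_\infty\le\tfrac14,\qquad\text{and}\qquad\|y^\eps(t)\|_2\le C\ \text{ if }\|w(r)\|_2\le\eps .
\end{equation}
Let $\zeta$ be the first time that $\|y^0(t)\|_\infty=1/2$. By Lemma \ref{pos}, $Y:=1+y^\eps\ge1+y^0\ge1/2$ up to time $\zeta$.

Since $x\log_+(1/x)\le x\log(1/\eps)+\eps$ for $x>0$, condition (A1) gives $|b(u)-b(v)|\le\lambda|w|+c_1\eps$, where
\[
\lambda(t)=c_1\log(1/\eps)+c_2\log_+\big(\|u(t)\|_\infty\vee\|v(t)\|_\infty\big)+c_3 .
\]
Put $m(t)=\eps\exp\int_r^t(\lambda(t')+2c_1)\,dt'$ and $z=mY\pm w$. Then $z(r)\ge0$, the boundary value of $z$ is $m$, and its noise coefficient is $gz$. Up to time $\zeta$, its drift satisfies
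\[
(\lambda+2c_1)mY\pm(b(u)-b(v))\ge\lambda(mY-|w|)\ge-\lambda|z| .
\]
So the drift has the form $az+F$ with $|a|\le\lambda$ and $F\ge0$. Lemma \ref{pos} yields $|w|\le mY$ up to time $\zeta$. Almost surely this holds for all $(u,v,r,\eps)$.

By \eqref{b1}, $m(t)\le\Xi\eps^{1-c_1(t-r)}$. Let $k$ be so large that $h=T/k\le t_*$ and $c_1h<1$. Using \eqref{ybound} and letting $\eps$ decrease to $\|w(r)\|_2$, we get
\[
\|w(t)\|_2\le\Xi\|w(r)\|_2^{1-c_1h},\qquad r\le t\le(r+h)\wedge T .
\]
When $\|w(r)\|_2\ge1$, this follows directly from \eqref{b1}. At most $k$ iterations give the lemma with exponent $(1-c_1T/k)^k$. This exponent tends to $e^{-c_1T}$, and it equals $1$ if $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Work on the event where \eqref{b2}, Lemma \ref{stab} and the first assertion of Lemma \ref{basic}(iii) hold for all data in $\mathcal I$ and all rational parameters. Take two solutions in $\mathcal U_{T,R}$ with data $(s,f)$ and $(r,\tilde f)$, where $s\le r$. Use \eqref{b2} before time $r$ and Lemma \ref{stab} afterwards. This gives
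\[
\sup_{t\le T}\|u^{s,f}(t)-u^{r,\tilde f}(t)\|_2\le\Xi\Big((r-s)^{1/8}+\sup_{0\le h\le r-s}\|P_hf-\tilde f\|_2\Big)^\gamma .
\]
The right side tends to zero when both pairs of data approach the same point of $\R_+\times L^2$. So $(s,f)\mapsto u^{s,f}$ extends from $\mathcal I$ to a continuous map from $\R_+\times L^2$ to $C(\R_+,L^2)$. We call the extension $\varphi$. By \eqref{prob} it is a version of the solutions. It inherits \eqref{b1}, \eqref{b2}, order preservation and (iii), and it satisfies (i).

Let $(s,f)\in\mathcal I$ and let $r\ge s$ be rational. Apply Lemma \ref{stab} to $u^{s,f}$ and $u^{r,\tilde f}$, and let the step function $\tilde f$ tend to $\varphi_{s,r}(f)$. We get $\varphi_{s,t}(f)=\varphi_{r,t}(\varphi_{s,r}(f))$. By continuity this holds for all $s\le r\le t$ and all $f$.
\end{proof}

\section{A Lipschitz coefficient without a continuous flow}

Throughout this section $b\equiv1$. Near $x=1/2$ our solutions will be close to $t$. They therefore pass, one after another, through ranges in which $\sigma$ oscillates on different scales. If the noise is correlated with $\sigma'(u)$ during each passage, arbitrarily small perturbations grow to a fixed size. For a given initial value this is very unlikely. We show that it happens for some initial value with probability bounded below.

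\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1: the coefficient and the initial values.} We use a large constant $A$, fixed in Step 4, and an integer $j_0$ that is sufficiently large in terms of $A$. For $j\ge j_0$ put
\begin{gather*}
n_j=4^j,\qquad r_j=1/n_j,\qquad\eps_j=e^{-2500n_j},\\
I_j=[\tfrac12,\tfrac12+\tfrac1{12}r_j],\qquad\cT_j=(r_j,2r_j]\times I_j .
\end{gather*}
Note that $\eps_{j+1}=\eps_j^4$. Let $T=2r_{j_0}$. Take a smooth $\chi:\R\to[0,1]$ supported in $(3/4,3)$ and equal to $1$ on $[4/5,5/2]$. Define
\[
\sigma(z)=A\sum_{j\ge j_0}\eps_j\,\chi(z/r_j)\sin(z/\eps_j).
\]
The terms have disjoint supports. So $\sigma$ is bounded and $2A$-Lipschitz, and $|\sigma(z)|\le A\eps_j$ for $z\le3r_j$.

For odd $k$, let $\psi_k(x)=\cos(k\pi(x-\frac12))$ and $\lambda_k=\pi^2k^2/2$. Then $P_t\psi_k=e^{-\lambda_kt}\psi_k$. Let $\Lambda_j$ be the set of the $n_j$ odd integers in $(2n_j,4n_j)$. For $k\in\Lambda_j$ we have $\psi_k\ge1/2$ on $I_j$. Fix $J\ge j_0$. For a vector $a=(a_k)$ with entries in $[-1,1]$, set
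\[
f^a=-\frac{\psi_1-\psi_3}{4000}+\sum_{j=j_0}^J\eps_j^{1/12}\sum_{k\in\Lambda_j}a_k\big(\psi_k-\psi_{n_j^2+1}\big).
\]
The function $\psi_1-\psi_3$ is comparable to $x(1-x)(x-\frac12)^2$. Each $\psi_k-\psi_{n_j^2+1}$ vanishes at $0$ and $1$, and to second order at $\frac12$, so its modulus is at most $Cn_j^4(\psi_1-\psi_3)$. Consequently
\[
-(x-\tfrac12)^2\le f^a(x)\le0,\qquad\|(f^a)''\|_\infty\le\tfrac1{20},
\]
and every derivative of $f^a$ is bounded uniformly in $a$ and $J$. Let $\mathcal K$ be the closure of the set of all $f^a$ and $f^a+\eps_J\psi_1$, for all $J$. It is compact and consists of smooth functions.

The solution without noise is $v^a(t)=P_tf^a+\int_0^tP_s1\,ds$. It satisfies $v^a(t)\le t$. On $[0,T]\times[\frac12,\frac34]$ we have $\partial_tv^a=P_t1+\frac12P_t(f^a)''\ge0.9$ and $|\partial_t^2v^a|\le C$. In particular,
\begin{equation}\label{range}
0.85\,r_j\le v^a\le2r_j\quad\text{on }\cT_j .
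\end{equation}

\textbf{Step 2: a change of measure.} Write $u^a=u^{0,f^a}$ and $y^a=u^a-v^a=\cS[\sigma(u^a)]$. Let $\tau^a$ be the first $t$ such that $[y^a]_{t\wedge2r_j}\ge\eps_jn_j^3$ for some $j\in[j_0,J]$. Define
\begin{gather*}
h^a=\one_{\{t\le\tau^a\}}\sum_{j=j_0}^Jn_j^2\,\one_{\cT_j}\cos(u^a/\eps_j),\\
\mathcal E^a=\exp\Big(\iint h^a\,dW-\frac12\iint(h^a)^2\,dx\,dt\Big).
\end{gather*}
The field $h^a$ is bounded and predictable. By Girsanov's theorem, $\dot W-h^a$ is a white noise under $\P^a=\mathcal E^a\P$. Denote the corresponding stochastic convolution by $\cS^a$.

Up to time $\tau^a\wedge2r_j$ we have $u^a\le2r_j+\eps_jn_j^3\le3r_j$, so $|\sigma(u^a)|\le A\eps_j$. Using this also for the larger indices, we get $|\sigma(u^a)h^a|\le A\eps_jn_j^2$ up to the same time. Since $y^a=\cD[\sigma(u^a)h^a]+\cS^a[\sigma(u^a)]$, Lemma \ref{tail}(ii) and Markov's inequality give
\begin{equation}\label{tau}
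\P^a(\tau^a\le T)\le CA\sum_{j\ge j_0}n_j^{-1}\le\tfrac14 .
\end{equation}

From now on we omit the index of $n_j,r_j,\eps_j$ when $j$ is fixed. Let $x\in I_j$, and let $\Delta\subset(r,2r\wedge\tau^a]$ be an interval of length $\eps^{2/3}$. For $t,t_0\in\Delta$, Taylor's formula for $v^a$ and the definition of $\tau^a$ give
\begin{equation}\label{phase}
\Big|\frac{u^a(t,x)-u^a(t_0,x)-(t-t_0)\partial_tv^a(t_0,x)}{\eps}\Big|\le C\eps^{1/3}+n^3\eps^{2/15}\le\eps^{1/8}.
\end{equation}
As $\partial_tv^a\ge0.9$, the mean of $\cos^2(u^a(\cdot,x)/\eps)$ over $\Delta$ is $\frac12+O(\eps^{1/8})$.

\textbf{Step 3: the mixture has a bounded second moment.} We claim that there are finitely many vectors $a^1,\dots,a^N$ with
\begin{equation}\label{mix}
\E\Big[\Big(\frac1N\sum_{i=1}^N\mathcal E^{a^i}\Big)^2\Big]\le3 .
\end{equation}
Fix two vectors $a,a'$, an index $j$ and a point $x\in I_j$. Split $(r,2r\wedge\tau^a\wedge\tau^{a'}]$ into intervals $\Delta$ of length $\eps^{2/3}$ and one shorter interval. We have
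\[
2\cos\frac{u^a}\eps\cos\frac{u^{a'}}\eps=\cos\frac{u^a+u^{a'}}\eps+\cos\frac{u^a-u^{a'}}\eps .
\]
By \eqref{phase}, the first term on the right has mean $O(\eps^{1/8})$ over $\Delta$. So does the second, unless $|\partial_t(v^a-v^{a'})(\cdot,x)|\le\eps^{1/6}$ throughout $\Delta$. Hence
\begin{equation}\label{over}
\iint_{\cT_j}h^ah^{a'}\,dx\,dt\le n^4\big|\{(t,x)\in\cT_j:|\partial_t(v^a-v^{a'})|\le\eps^{1/6}\}\big|+e^{-n}.
\end{equation}

Consider $\partial_t(v^a-v^{a'})=\partial_tP_t(f^a-f^{a'})$ on $\cT_j$. The terms of $f^a-f^{a'}$ with index larger than $j$ contribute at most $Cn^5\eps^{1/3}$. The mode $\psi_{n^2+1}$ in the term with index $j$ contributes at most $Cn^5e^{-n^3}$. Together these are less than $\eps^{1/6}$. At time $t=rs$, with $s\in[1,2]$, what remains is $\eps^{1/12}\Phi_{j,x}(s)$, where
\[
\Phi_{j,x}(s)=q_{j,x}(s)+\sum_{k\in\Lambda_j}(a_k'-a_k)\lambda_k\psi_k(x)e^{-\lambda_krs}.
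\]
Here $q_{j,x}$ depends only on the coordinates of $a,a'$ in the sets $\Lambda_i$ with $i<j$. Let
\[
X_j(x)=\big|\{s\in[1,2]:|\Phi_{j,x}(s)|\le e^{-200n}\}\big| .
\]
Since $2\eps^{1/12}\le e^{-200n}$, inequality \eqref{over} gives the nonrandom bound
\[
\iint h^ah^{a'}\,dx\,dt\le\Theta(a,a'):=\sum_{j=j_0}^J\Big(\frac{n_j^2}{|I_j|}\int_{I_j}X_j(x)\,dx+e^{-n_j}\Big).
\]
The stochastic exponential of $h^a+h^{a'}$ has mean one. Therefore $\E[\mathcal E^a\mathcal E^{a'}]\le e^{\Theta(a,a')}$.

Now let all coordinates of $a$ and $a'$ be independent and uniform on $[-1,1]$. The numbers $\lambda_kr$, $k\in\Lambda_j$, lie in $[0,80n]$ and differ by at least $1$. The coefficients $(a_k'-a_k)\lambda_k\psi_k(x)$ are independent and have densities bounded by $1$. Apply Lemma \ref{small} conditionally on the coordinates in the sets $\Lambda_i$, $i<j$, and use Jensen's inequality in $x$. Integrating successively for $j=J,\dots,j_0$, we find that the mean of $e^{\Theta(a,a')}$ is at most $\exp(2\sum_{j\ge j_0}e^{-n_j})\le2$.

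For fixed $J$ the function $\Theta$ is bounded. So if $a^1,\dots,a^N$ are independent samples and $N$ is large, the mean of $N^{-2}\sum_{i,l}e^{\Theta(a^i,a^l)}$ is at most $3$. Some outcome of the sampling satisfies \eqref{mix}, and we fix it.

\textbf{Step 4: growth of a perturbation under $\P^a$.} Fix $a$. Write $u=u^a$, $h=h^a$ and $w=w^a=u^{0,f^a+\eps_J\psi_1}-u^a$. Then
\begin{equation}\label{weq}
\partial_tw=\tfrac12\partial_{xx}w+(\sigma(u+w)-\sigma(u))\,h+(\sigma(u+w)-\sigma(u))(\dot W-h).
\end{equation}
Under $\P^a$ this is an equation with predictable Lipschitz coefficients that vanish at $w=0$, so the comparison principle applies. We bound $w$ from below over successive short time steps, following the method of \cite{M2}.

Fix $j\in[j_0,J]$, a multiple $s$ of $r^2$ in $[r/2,2r)$, and a number $m\in(0,\eps^2]$. Let $z\ge0$ solve \eqref{weq} on $[s,s+r^2]$ with $z(s)=m\one_{I_{j+1}}$. We claim that there is an absolute constant $c_0\in(0,1)$ such that, on $\{\tau^a>T\}$ and outside an event of $\P^a$-probability at most $Cn\exp(-c_A\sqrt n)$,
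\begin{equation}\label{step}
\inf_{I_j}z(s+r^2)\ge
\begin{cases}c_0m,&s<r,\\ c_0Am,&s\ge r.\end{cases}
\end{equation}
Here $c_A>0$ depends only on $A$.

Write $\sigma(u+z)-\sigma(u)=gz$ with $|g|\le2A$. On this time step $|gh|\le2An^2$. By Gronwall's lemma, $z\le2e^{2A}m$ as long as $|\cS^a[gz]|\le m$. Stop the integrand when $\|z(t)\|_\infty$ reaches $3e^{2A}m$, and apply Lemma \ref{tail} with $\ell=r$. Outside an event of the stated probability, we obtain
\[
|\cS^a[gz]|\le r^{1/4}m,\qquad z\le2e^{2A}m\qquad\text{on }[s,s+r^2].
\]
Suppose also that $\tau^a>T$. By \eqref{range}, on $\cT_j$ both $u$ and $u+z$ lie in the range where $\sigma(\cdot)=A\eps\sin(\cdot/\eps)$. There $|g-A\cos(u/\eps)|\le2Ae^{2A}\eps$. Hence $gh\ge(An^2\cos^2(u/\eps)-1)\one_{\cT_j}$ during this step, and the mild formulation gives
\[
z(t)\ge mP_{t-s}\one_{I_{j+1}}+An^2\cD[\one_{\cT_j}\cos^2(u/\eps)z](t)-2r^{1/4}m .
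\]
We have $p_t(x,y)\ge c/r$ for $x,y\in I_j$ and $t\in[r^2/4,r^2]$. So the first term shows that $z\ge cm$ on $[s+r^2/4,s+r^2]\times I_j$, with an absolute $c$. This is \eqref{step} for $s<r$. If $s\ge r$, insert this bound in the second term and keep only the times in $[s+r^2/4,s+r^2/2]$. By Step 2, the integral of $\cos^2(u/\eps)$ over these times is at least $r^2/10$ at each point of $I_j$. This proves \eqref{step} for $s\ge r$.

Fix $A$ with $c_0^{3/2}A\ge e^{15000}$. Suppose that $w(r_j/2)\ge\eps_{j+1}^2=\eps^8$ on $I_{j+1}$. Apply \eqref{step} and comparison on the $n/2$ steps in $[r/2,r]$, and then on the $n$ steps in $[r,2r]$. Whenever the lower bound exceeds $\eps^2$, replace it by $\eps^2$. All the values of $m$ used in this way are nonrandom. If $\tau^a>T$ and no exceptional event occurs, then
\[
w(2r_j)\ge\min\{c_0^{n/2}(c_0A)^n\eps^8,\ \eps^2\}=\eps_j^2\quad\text{on }I_j .
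\]
Since $2r_j=r_{j-1}/2$, this is the starting hypothesis for the index $j-1$.

It remains to start at $j=J$. On $[0,r_J/2]$ we have $h=0$, and $w(0)=\eps_J\psi_1$. The same stopping argument, with $\ell^2=r_J/2$, gives $w(r_J/2)\ge\eps_J/2$ on $I_{J+1}$, outside an event of probability at most $Cn_J\exp(-c_A\sqrt{n_J})$. All the exceptional events together have probability at most $C\sum_{j\ge j_0}n_j^2\exp(-c_A\sqrt{n_j})\le1/4$. Combining this with \eqref{tau}, we get
\begin{equation}\label{grow}
\P^a\big(\|w^a(T)\|_2\ge\delta_0\big)\ge\tfrac12,\qquad\delta_0=\eps_{j_0}^2|I_{j_0}|^{1/2}.
\end{equation}
The constant $\delta_0$ is independent of $a$ and $J$.

\textbf{Step 5: conclusion.} Let $B_J$ be the event that $\|w^{a^i}(T)\|_2\ge\delta_0$ for some $i\le N$. By \eqref{grow}, \eqref{mix} and the Cauchy--Schwarz inequality,
\[
\frac12\le\E\Big[\one_{B_J}\frac1N\sum_{i=1}^N\mathcal E^{a^i}\Big]\le\sqrt{3\,\P(B_J)} .
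\]
Thus $\P(\limsup_JB_J)\ge1/12$. On this event there are pairs of points of $\mathcal K$, at distances tending to zero, whose solutions at time $T$ are at least $\delta_0$ apart. All these points belong to a nonrandom countable set, so the same is true for every version of the solutions. A continuous function on the compact set $\mathcal K$ would be uniformly continuous, which is a contradiction.
\end{proof}

\section{Appendix}

Here we prove the small ball estimate that was used in Step 3 above.

\begin{Lemma}\label{small}
Let $\mu_1,\dots,\mu_n\in[0,80n]$ differ pairwise by at least $1$. Let $\xi_1,\dots,\xi_n$ be independent random variables with densities bounded by $1$, and let $q$ be a nonrandom continuous function. Let $X$ be the Lebesgue measure of
\[
E=\Big\{s\in[1,2]:\Big|q(s)+\sum_{i=1}^n\xi_ie^{-\mu_is}\Big|\le e^{-200n}\Big\}.
\]
Then $\E e^{n^2X}\le1+e^{-n}$.
\end{Lemma}

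\begin{proof}
For $x\in\R^m$ write $V(x)=\prod_{i<l}(x_l-x_i)$. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
\[
\det\big(e^{x_iy_l}\big)_{i,l\le m}=\frac{V(x)V(y)}{\prod_{i=1}^{m-1}i!}\int_{U(m)}\exp\operatorname{tr}\big(\operatorname{diag}(x)\,U\operatorname{diag}(y)\,U^*\big)\,dU,
\]
where $dU$ is normalized Haar measure on the unitary group. Let $m\le n$. Call $(s_1,\dots,s_m)\in[1,2]^m$ separated if its entries differ pairwise by at least $1/(2n)$. For such a tuple,
\[
|V(\mu_1,\dots,\mu_m)|\ge\prod_{i=1}^{m-1}i!,\qquad|V(s_1,\dots,s_m)|\ge\prod_{i=1}^{m-1}\frac{i!}{(2n)^i}\ge e^{-2mn}.
\]
With $x_i=-\mu_i$ and $y_l=s_l$, the trace is at least $-160mn$. So $|\det(e^{-\mu_is_l})|\ge e^{-162mn}$. Conditioning on $\xi_{m+1},\dots,\xi_n$ and changing variables gives
\[
\P(s_1,\dots,s_m\in E)\le(2e^{-38n})^m .
\]
In particular, $\E X\le2e^{-38n}$.

If $X\ge2m/n$, choose points of $E$ one at a time. Each point excludes an interval of length $1/n$, so the separated tuples in $E^m$ have measure at least $n^{-m}$. By Fubini's theorem,
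\[
\P(X\ge2m/n)\le(2ne^{-38n})^m\le e^{-30mn}.
\]
Treating $X<2/n$ and $2m/n\le X<2(m+1)/n$ separately, we conclude that
\[
\E e^{n^2X}\le1+n^2e^{2n}\,\E X+\sum_{m\ge1}e^{2(m+1)n-30mn}\le1+e^{-n}.\qedhere
\]
\end{proof}

\end{document}
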